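\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\K}{\mathbb K}\newcommand{\F}{\mathbb F}\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}\newcommand{\fn}{\mathfrak n}\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}\newcommand{\ft}{\mathfrak t}\newcommand{\fz}{\mathfrak z}
\newcommand{\fgl}{\mathfrak{gl}}\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fpsl}{\mathfrak{psl}}\newcommand{\fosp}{\mathfrak{osp}}
\newcommand{\ev}{{\bar0}}\newcommand{\od}{{\bar1}}\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}
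\DeclareMathOperator{\str}{str}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sdim}{sdim}\DeclareMathOperator{\Span}{Span}

\begin{document}
\title[Lie superalgebras with a supertrace form]{Modular Lie superalgebras with a nondegenerate supertrace form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the finite-dimensional Lie superalgebras over an algebraically closed field of characteristic $p>2$ that have a representation with nondegenerate supertrace form. We also classify the simple ones whose invariant form is induced by a projective representation or, more generally, by a representation of any extension. This superizes the theorems of Seligman, Block and Zassenhaus. No grading, Cartan matrix or algebraic supergroup is assumed to exist. None of the superalgebras peculiar to positive characteristic occurs, and $D(2,1;a)$ occurs exactly when $a$ lies in the prime field.
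\end{abstract}

\maketitle

\section{Introduction}

\subsection{Supertrace forms}
The ground field $\K$ is algebraically closed of characteristic $p>2$. Algebras and modules are finite-dimensional. As in \cite{BeBou}, a nondegenerate invariant supersymmetric bilinear form is called a \textit{NIS}.

A module $V$ over a Lie superalgebra $\fk$ defines the even invariant \textit{supertrace form}
\[
B_V(x,y)=\str_V(xy).
\]
Its radical $\fr$ is an ideal, and the NIS induced on $\fk/\fr$ is called a \textit{quotient supertrace form}. Forms that come from projective representations are of this kind, with $\fr$ central.

Benayadi and Bouarroudj begin their study of double extensions \cite{BeBou} with the observation that traces, which supply the NIS of every simple complex Lie algebra, may fail to do so in the modular and super settings. We determine exactly when they succeed.

\subsection{The case of Lie algebras}
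For $p>3$ the answer is classical. It grew out of the work of Seligman, Mills and Kaplansky \cite{Se,MS,Kap}. Block proved that a simple Lie algebra with a quotient trace form is of classical type \cite{Bl1,Bl2}. Block and Zassenhaus \cite{BZ} described the Lie algebras with a nondegenerate trace form. The case of $E_8$ for $p=5$ stayed undecided until Garibaldi and Premet excluded it \cite{GP}. Brown \cite{Br} treated the Killing form for $p=3$.

\subsection{Superization}
Over $\mathbb C$, the Lie superalgebras with nondegenerate Killing form were classified by Kac \cite{K1}. For $p>0$ there is no classification of simple Lie superalgebras to fall back on. Those with a Cartan matrix are listed in \cite{BGL}; they include many exceptional examples with a NIS for $p=3$ and $5$, see also \cite{CE}. The paper \cite{BKLS} surveys NISes on the known examples. Referring to Kaplansky, it proposes to look for the analog of the Killing form in projective representations. Our results show how far this proposal reaches.

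\subsection{Main results}\label{list}
Let $\mathcal L$ be the following list of simple Lie superalgebras, in which $m$ or $n$ may vanish:
\begin{itemize}
\item $\fsl(m|n)$ with $m+n\geq2$ and $p\nmid m-n$;
\item the simple ones among the $\fosp(m|2n)$;
\item $D(2,1;a)$ with $a\in\F_p\setminus\{0,-1\}$;
\item $G(3)$, $F(4)$, $G_2$, $F_4$, $E_6$, $E_7$ if $p>3$, and $E_8$ if $p>5$.
\end{itemize}

\begin{Theorem}\label{A}
A Lie superalgebra has a nondegenerate supertrace form if and only if it is a direct sum of ideals, each of which is $1|0$-dimensional, or is $\fgl(m|n)$ with $p\mid m-n$, or belongs to $\mathcal L$.
\end{Theorem}

\begin{Theorem}\label{B}
A simple Lie superalgebra has a quotient supertrace form if and only if it belongs to $\mathcal L$ or is $\fpsl(m|n)$ with $p\mid m-n$ and $m+n\geq3$.
\end{Theorem}

\begin{Corollary}\label{C}
The Killing form of a Lie superalgebra is nondegenerate if and only if the superalgebra is a direct sum of members of $\mathcal L$, none of which is $D(2,1;a)$ or is $\fosp(m|2n)$ with $p\mid m-2n-2$.
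\end{Corollary}

The point of these statements is the case where the odd part is nonzero. The proofs do not assume the purely even case; they recover it, including the exclusion of $E_8$ for $p=5$. They use neither the classification in \cite{BGL} nor a computer. We do not treat $p=2$, nor the odd forms defined by the queertrace.

\subsection{The method}
The main tool is an \textbf{independence principle} (Lemma \ref{indep}): in the presence of a supertrace form, the spans of two commuting sets of roots meet only in $0$. This is what rules out the exceptional modular examples. To use it we lift the Cartan numbers from $\F_p$ to $\Z$, by means of a divided $p$th power of an inner derivation. A projective representation is handled by passing to the \textbf{double extension} that it defines.

Some ideas are borrowed. The splitting $\fgl(V)=\fg\oplus\fg^\perp$ is standard, and the study of the roots on one $\F_p$-line goes back to \cite{Se,Kap}. The divided power is the one behind Gerstenhaber's obstruction to integrating a derivation \cite{Ge}. The analysis of the odd part is modelled on \cite{K1}, and the odd bracket is recovered from the form as in \cite{Ko}.

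\subsection{Notation}
Subalgebras and submodules are graded by parity, and ``commute'' means ``supercommute''. We regard $\sdim V=\dim V_\ev-\dim V_\od$ as an element of $\K$. For $0\leq k<p$, we write $L(k)$ for the irreducible restricted $\fsl(2)$-module of dimension $k+1$. For root systems and minuscule weights, see \cite{Bou}.

\section{Preliminaries}

\subsection{Supertraces}
The form $B_V$ is the sum of the forms $B_W$ over the composition factors $W$ of $V$. We will use three elementary facts about operators.
\begin{itemize}
\item[(T1)] If $1=\sum[u_i,v_i]$ and $a$ commutes with all $u_i$, then $\str a=0$.
\item[(T2)] If $a$ is even, then $\str(a^p)=(\str a)^p$.
\item[(T3)] If $x,y$ are even and $[x,y]=1$, then $2\str(xy)=\str(x[x,y^2])=0$.
\end{itemize}
We also need two theorems of Jacobson.
\begin{itemize}
\item[(J1)] A set of homogeneous nilpotent operators closed under the bracket is strictly triangular in some basis \cite[Ch.~II, \S2]{J1}.
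\item[(J2)] An $\fsl(2)$-module on which $e^{p-1}=f^{p-1}=0$ is a direct sum of modules $L(k)$ with $k\leq p-2$, see \cite{J2}.
\end{itemize}

\subsection{Integral degrees}
Give the weight vectors of $L(k)$ the integer degrees $k,k-2,\dots,-k$. This defines a $\Z$-grading on every direct sum of such modules.

\begin{Lemma}\label{grading}
Let $\fsl(2)$ act by even derivations on a superalgebra which is a direct sum of modules $L(k)$. Then the product respects the $\Z$-grading.
\end{Lemma}

\begin{proof}
As the $L(k)$ are self-dual, it suffices to show that every invariant $F\neq0$ in $L(a)\otimes L(b)\otimes L(c)$ has degree $0$. Realize $L(a)$ on polynomials in $x$ of degree at most $a$, by the operators $\partial_x$, $2x\partial_x-a$ and $x^2\partial_x-ax$. Then $x^j$ has degree $2j-a$. Use variables $y$ and $z$ for the other two factors.

Choose $0\leq r,s,t<p$ with $r+s\equiv a$, $r+t\equiv b$ and $s+t\equiv c$ modulo $p$. The polynomial $F_0=(x-y)^r(x-z)^s(y-z)^t$ satisfies the same three differential equations as $F$. So $F/F_0$ is killed by $x^j\partial_x+y^j\partial_y+z^j\partial_z$ for $j=0,1,2$, and hence by $\partial_x,\partial_y,\partial_z$. Thus $F=F_0G^p$ with $G$ rational.

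Since $r,s,t<p$, the function $G$ is a polynomial. Since $a,b,c<p$, it is constant. Now $r+s\leq a$ forces $r+s=a$, and likewise for $b$ and $c$. So $F$ has degree $2(r+s+t)-(a+b+c)=0$.
\end{proof}

\subsection{The superalgebras $\fpsl(m|n)$}

\begin{Lemma}\label{psl}
If $p\mid m-n$ and $m+n\geq3$, every supertrace form on $\fpsl(m|n)$ is zero.
\end{Lemma}

\begin{proof}
Let $W$ be irreducible. By simplicity, $B_W$ is $b$ times the standard NIS. Suppose that $b\neq0$. The Casimir element of the standard NIS acts on $W$ by a scalar, and its supertrace is $b\sdim\fpsl(m|n)=-2b$. Hence $\sdim W\neq0$.

For an even matrix unit $E_{ij}$ with $i\neq j$, the operator $E_{ij}^p$ on $W$ is a scalar. Its supertrace vanishes by (T2), so it is zero. The odd $E_{ij}$ have square zero. By (J1), the strictly triangular subalgebras $\fn^\pm$ act nilpotently on $W$.

So $W$ has a highest weight vector. Extend its weight to the diagonal matrices of $\fgl(m|n)$, and let $Z$ be the corresponding (infinite-dimensional) Verma module, graded by $\Z^{m+n}$. There is a surjection $Z\to W$ of $\fsl(m|n)$-modules. Since $\fn^-W\neq W$, its kernel is the largest $\fsl(m|n)$-submodule contained in the hyperplane $\fn^-Z$. This kernel is graded, so the action on $W$ extends to $\fgl(m|n)$.

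For $t\in\fgl(m|n)$ and $y,y'\in\fsl(m|n)$, we get
\[
B_W(t,[y,y'])=B_W([t,y],y')=b\str(t[y,y']).
\]
The identity matrix is a sum of such brackets, and it acts on $W$ by zero. Taking $t=E_{11}$ gives $b=0$.
\end{proof}

\section{Root decomposition}\label{roots}

\subsection{The setting}\label{setting}
Let $\hat\fg\subset\fgl(V)$ be a subalgebra, and let $\hat\fg^\perp$ be its orthogonal complement in $\fgl(V)$ with respect to $B=B_V$. Put $\fc=\hat\fg\cap\hat\fg^\perp$ and $\fg=\hat\fg/\fc$. Throughout \S\ref{roots} we are in one of two cases:
\begin{itemize}
\item the \textit{linear case}, where $\fc=0$;
\item the \textit{projective case}, where $\fc=\K1$ and $\fg$ is simple.
\end{itemize}

\begin{Lemma}\label{norm}
Let $a$ be an even operator normalizing $\hat\fg$. If $a\perp\fc$, then $a$ induces an inner derivation of $\fg$. If $a\perp\hat\fg$, it induces zero.
\end{Lemma}

\begin{proof}
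If $a\perp\hat\fg$, then $[a,\hat\fg]\subset\hat\fg\cap\hat\fg^\perp=\fc$. The first claim follows, because $\fc^\perp=\hat\fg+\hat\fg^\perp$.
\end{proof}

Let $\fh$ be the Fitting null component in $\fg$ of a Cartan subalgebra of $\fg_\ev$, and let $\hat\fh$ be its preimage in $\hat\fg$. Both are nilpotent by (J1), and $B$ is nondegenerate on $\fh$.

\begin{Lemma}\label{cartan}
The algebra $\hat\fh$ is even and abelian, and acts diagonally on $\hat\fg$.
\end{Lemma}

\begin{proof}
Let $z\in\hat\fh$ be homogeneous with $[z,\hat\fh]\subset\fc$. We claim that $z$ is central in $\hat\fh$. Otherwise we are in the projective case and $[z,y]=1$ for some $y\in\hat\fh$. The centralizer of $z$ in $\hat\fh$ is then a hyperplane, isotropic by (T1), so $\dim\fh\leq2$. If $z$ is even, (T3) gives $z\perp\hat\fh$, so $z\in\fc$, which is absurd. If $z$ is odd, the symplectic space $\fh_\od$ is all of $\fh$. Then $\fg_\ev=0$, contrary to simplicity. This proves the claim.

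Let $W$ be a composition factor of the $\hat\fh$-module $V$. An odd central $z$ has square zero, so it acts on $W$ by zero. Hence $z\perp\hat\fh$, and $z=0$. An even central $z\in[\hat\fh,\hat\fh]$ acts on $W$ by a scalar, and every even $t\in\hat\fh$ has a single eigenvalue $\mu$ on $W$. So $\str_W(zt)=\mu\str_Wz=0$, and $z\in\fc$. Thus the center of $\fh$ is even and meets $[\fh,\fh]$ trivially. It follows that $\fh$ is even and abelian, and by the claim so is $\hat\fh$.

The nilpotent part of any $t\in\hat\fh$ normalizes $\hat\fg$ and commutes with $\hat\fh$. It is therefore orthogonal to $\hat\fg=\hat\fh+[\hat\fh,\hat\fg]$, and acts on $\fg$ by zero, by Lemma \ref{norm}.
\end{proof}

We can now write $\hat\fg=\hat\fh\oplus\bigoplus_{\alpha\neq0}\fg_\alpha$, identifying each $\fg_\alpha$ with its image in $\fg$. Define $h_\alpha\in\fh$ by $B(\cdot,h_\alpha)=\alpha$, and put $(\alpha,\beta)=B(h_\alpha,h_\beta)$. In $\fg$, invariance gives
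\begin{equation}\label{br}
[x,y]=B(x,y)h_\alpha\quad\text{for }x\in\fg_\alpha,\ y\in\fg_{-\alpha}.
\end{equation}

\subsection{The independence principle}
A \textit{dual pair} is a pair of homogeneous vectors $x\in\fg_\alpha$, $x'\in\fg_{-\alpha}$ with $B(x,x')\neq0$, for some $\alpha\neq0$.

\begin{Lemma}\label{indep}
Let $(x_i,x_i')$ and $(y_j,y_j')$ be two families of dual pairs, such that all $x_i,x_i'$ commute in $\hat\fg$ with all $y_j,y_j'$. Then
\[
\Span\{[x_i,x_i']\}\cap\Span\{[y_j,y_j']\}=0\quad\text{in }\hat\fh.
\]
\end{Lemma}

\begin{proof}
An element $z$ of the intersection commutes with $\hat\fh$ and with both families. Write $V=V^0\oplus V^1$, where $z$ is nilpotent on $V^0$ and invertible on $V^1$. On $V^1$ the identity is a combination of the $[y_j,z^{-1}y_j']$, so $\str_{V^1}(x_ix_i')=0$ by (T1).

For $t\in\hat\fh$ we get $\str_{V^1}(t[x_i,x_i'])=\str_{V^1}([t,x_i]x_i')=0$, whence $\str_{V^1}(tz)=0$. On $V^0$ the operator $tz$ is nilpotent. So $z\perp\hat\fh$, that is, $z\in\fc$. If $z\neq0$, then $V=V^1$ and $B(x_i,x_i')=0$, a contradiction.
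\end{proof}

In the next two subsections we fix $\alpha\neq0$ with $\fg_\alpha\neq0$, and put $\fn=\bigoplus_{i\in\F_p^\times}\fg_{i\alpha}$.

\subsection{The case where $\alpha$ is isotropic}

\begin{Proposition}\label{iso}
If $(\alpha,\alpha)=0$, then $\fn$ is odd. It has a basis consisting of one dual pair, or of two dual pairs commuting with each other in $\hat\fg$.
\end{Proposition}

\begin{proof}
The kernel $\fz$ of $\alpha$ in $\hat\fh$ is central in $\hat\fh\oplus\fn$ and contains all $[\fg_{i\alpha},\fg_{-i\alpha}]$. Fix $t\in\hat\fh$ with $\alpha(t)=1$.

Let $0\neq x\in\fg_{i\alpha}$ be even. By Lemma \ref{norm}, $x^p$ acts on $\fg$ as some element of $\fg$. This element commutes with $\fh$ and with $x$, so it lies in $\fh$ and is killed by $\alpha$. So $\ad x$ is nilpotent on $(\fn+\fz)/\fz$. The same follows for odd $x$, since $2x^2=[x,x]$. By (J1), $\fn$ acts on $(\fn+\fz)/\fz$ by strictly triangular operators.

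Let $W$ be a composition factor of $V$ over $\hat\fh\oplus\fn$, and let $\lambda$ be the character by which $\fz$ acts on it. Then
\begin{equation}\label{pencil}
iB_W(x,y)=\str_W(t)\,\lambda([x,y])\quad\text{for }x\in\fg_{i\alpha},\ y\in\fg_{-i\alpha}.
\end{equation}
Suppose that $B_W$ is nonzero on $\fn$. Then $\str_Wt\neq0$. Also $\sdim W=0$, because a bracket acts by a nonzero scalar. By triangularity, some homogeneous $x\in\fg_{i\alpha}$ is nonzero on $W$ while $[x,\fn]$ acts on $W$ by scalars.

If these scalars all vanish, the kernel of $x$ is a submodule. Then $x$ is invertible on $W$, and it is even since $[x,x]$ acts by zero. So $t$ is conjugate to $t+i$, and $\str_W((t+i)^2)=\str_W(t^2)$ gives $\str_Wt=0$, which is false.

Hence $[x,y]=1$ on $W$ for some $y\in\fg_{-i\alpha}$. By \eqref{pencil} and (T3), $x$ is odd. The elements of $\fn$ commuting with $x$ on $W$ form a hyperplane. It contains $\fn_\ev$, and it is isotropic for $B_W$ by (T1).

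Thus every $B_W$ vanishes on $\fn_\ev$ and has rank at most $2$ on $\fn$. In particular $\fn_\ev=0$, and $\dim[\fn,\fn]\leq2$ by \eqref{br}. For $\lambda\in[\fn,\fn]^*$ put $b_\lambda(x,y)=i^{-1}\lambda([x,y])$, where $x\in\fg_{i\alpha}$ and $y\in\fn$. By \eqref{pencil}, the nondegenerate form $B|_\fn$ is a sum of forms $b_\lambda$ of rank $2$.

So either $\dim\fn=2$, or $\dim\fn=4$ and $B|_\fn=b_\lambda+b_\mu$, where both summands have rank $2$ and $\lambda,\mu$ is a basis of $[\fn,\fn]^*$. In the second case $\fn$ is the direct sum of the radicals of $b_\lambda$ and $b_\mu$. These planes are $\hat\fh$-stable and commute with each other, so each is spanned by a dual pair.
\end{proof}

\subsection{The case where $\alpha$ is not isotropic}
For $p>3$, the next statement is close to results of Kaplansky \cite{Kap} and Meyer \cite{Me}.

\begin{Proposition}\label{noniso}
If $(\alpha,\alpha)\neq0$, the subalgebra $\fs=\K h_\alpha\oplus\fn$ of $\fg$ is $\fsl(2)$ or $\fosp(1|2)$, unless we are in the projective case with $p=3$ and $\fg\simeq\fpsl(3)$.
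\end{Proposition}

\begin{proof}
For an odd dual pair $v,w$ in $\fn$ we have
\begin{equation}\label{sq}
[[v,v],w]=2[v,[v,w]]\neq0.
\end{equation}
So $\fn_\ev\neq0$. After rescaling $\alpha$, there is an even $\fsl(2)$-triple $e,h,f$ with $e\in\fg_\alpha$ and $f\in\fg_{-\alpha}$. Let $M$ be the orthogonal complement of its span in $\fs$.

The eigenvalues of $h$ on $M$ lie in $\F_p^\times$, so $e^{p-1}=f^{p-1}=0$ on $M$. By (J2), $M$ is a sum of modules $L(k)$ with $k$ odd and $k\leq p-2$. Lemma \ref{grading} makes $\fs$ a $\Z$-graded algebra, in which the components of even degree are $\K e$, $\K h$ and $\K f$.

Let $v$ be a homogeneous highest vector of a summand $L(k)$. Choose a lowest vector $w$ in a dual summand with $[v,w]=h$. If $v$ is odd, then $[v,v]\neq0$ has degree $2k$, so $k=1$. If $v$ is even, put $v'=[f,v]$. Then $[v,v']=0$: for $k\geq3$ by degree, and for $k=1$ because $B(v,[f,v])=0$. As $[w,v']=-2f$, we obtain
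\[
0=[w,[v,v']]=-(k-2)v'+2v'.
\]
So $k\equiv4\pmod p$, which forces $p=3$ and $k=1$.

Thus $M=U\oplus[f,U]$, where $U$ is the component of degree $1$. Write $[v,v']=\omega(v,v')e$ for $v,v'\in U$. For homogeneous $v,v'$ and for $w\in[f,U]$, the Jacobi identity reads
\[
\omega(v,v')[e,w]=c\,\bigl(B(v',w)v\mp B(v,w)v'\bigr),\qquad c\neq0.
\]
If $v,v'$ are independent, this shows that $\omega(v,v')\neq0$ and that they span $U$. The form $\omega$ is even, and $U_\od$ has an $\omega$-orthogonal basis. So either $\dim U\leq1$, or $U$ is even of dimension $2$. If $U=0$, then $\fs=\fsl(2)$. If $U=\K v$, then $B(v,[f,v])\neq0$, so $v$ is odd and $\fs=\fosp(1|2)$.

In the remaining case $p=3$ and $\fs$ is even of dimension $7$. Choose $e_1,e_2\in\fg_\alpha$ and $f_1,f_2\in\fg_{-\alpha}$ with $[e_i,f_j]=\delta_{ij}h$. Since $2=-1$ and $B(e_i,[e_1,e_2])=B(f_i,[f_1,f_2])=0$, they satisfy the Chevalley--Serre relations of $\fsl(3)$ with $h_1=h_2=h$. Hence $\fs\simeq\fpsl(3)$.

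Let $\hat\fs$ be the preimage of $\fs$ in $\hat\fg$. By Lemma \ref{psl}, $[\hat\fs,\hat\fs]\to\fs$ is not injective. So we are in the projective case and $1\in[\hat\fs,\hat\fs]$. By (T1), the kernel of $\alpha$ in $\fh$ is isotropic. It is also nondegenerate, so $\fh=\K h$. By Lemma \ref{norm}, $(\ad h)^p-\ad h$ is inner. It kills $h$ and $e$, so it is zero. Therefore $\fg=\fs$.
\end{proof}

For the rest of \S\ref{roots} we leave this exception aside.

\subsection{Passage to the double extension}\label{axioms}
Let $\fa$ be a Lie superalgebra with an even NIS and with an even, abelian, self-centralizing subalgebra $\ft$ acting diagonally. A \textit{root} is a nonzero weight together with a parity in which it occurs. Formula \eqref{br} holds in $\fa$. We call $\fa$ \textit{admissible} if the following conditions hold.
\begin{itemize}
\item[(R1)] Each root $\gamma$ has a one-dimensional root space $\K e_\gamma$, and no even root is isotropic.
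\item[(R2)] For each even root $\alpha$, the superalgebra $\fa$ is a direct sum of modules $L(k)$ over the $\fsl(2)$ generated by $e_{\pm\alpha}$.
\item[(R3)] If each root of a set $X$ commutes with each root of a set $Y$, then $\Span X\cap\Span Y=0$ in $\ft^*$.
\end{itemize}
Here two roots $\beta,\gamma$ are said to \textit{commute} if $e_{\pm\beta}$ commute with $e_{\pm\gamma}$ for all choices of signs. Commuting roots are orthogonal, by \eqref{br}.

In the linear case, put $\tilde\fg=\fg$ and $\ft=\fh$. In the projective case, choose a complement to $\fc$ in $\hat\fh$, so that $\hat\fg=\fc\oplus\fg$ as a space. The cocycle of this central extension is $B(Dx,y)$, where $D$ is an even derivation of $\fg$ preserving $B$ and vanishing on $\fh$. Let
\[
\tilde\fg=\hat\fg\oplus\K D,\qquad\ft=\hat\fh\oplus\K D.
\]
This is the double extension of $\fg$ by means of $D$. The form $B$ on $\hat\fg$ extends to an even NIS on $\tilde\fg$ by $B(1,D)=1$ and $B(\fg,D)=B(D,D)=0$, see \cite{MR,BB} or \cite[\S2]{BKLS}. We do not require $D$ to act on $V$.

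\begin{Theorem}\label{adm}
The Lie superalgebra $\tilde\fg$ is admissible.
\end{Theorem}

\begin{proof}
The derivation $D$ preserves weights and parities. In the second case of Proposition \ref{iso}, the two planes are orthogonal for both $B$ and $B(D\cdot,\cdot)$, so $D$ preserves each of them. By Propositions \ref{iso} and \ref{noniso}, $\ft$ therefore acts diagonally, and it is self-centralizing.

Two independent root vectors for the same root could only come from two such planes. Their dual pairs would have proportional brackets, by \eqref{br} in $\tilde\fg$, contrary to Lemma \ref{indep}. A root has the same norm as its restriction to $\fh$. This proves (R1). Condition (R3) is Lemma \ref{indep}.

To prove (R2), fix an even root $\alpha$ with $\fsl(2)$-triple $e,h,f\in\hat\fg$. Write $E,H,F$ for the adjoint operators. The submodule $\ft\oplus\fn$ has the required form by Proposition \ref{noniso}. Its orthogonal complement lies in $\hat\fg$ and is a direct sum of submodules $M$, each spanned by the root vectors of one parity with weights in one coset $\gamma+\F_p\alpha$. We have $\dim M\leq p$, and $H$ has simple eigenvalues on $M$.

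\textit{Step 1: $M$ is restricted.} Let $u$ be one of the operators $e^p$, $f^p$, $h^p-h$ on $V$. It normalizes $\hat\fg$ and centralizes $\hat\fh+\K e+\K f$. On a composition factor $W$ of $V$ over the latter algebra, $u$ and the kernel of $\alpha$ act by scalars. Moreover $\str_Wh=0$, and $\str_Wu=0$ by (T2). So $u\perp\hat\fh$. Having weight zero, $u$ is orthogonal to all of $\hat\fg$. By Lemma \ref{norm} it acts on $M$ by zero.

\textit{Step 2: a divided power.} Put $c_i=\frac1p\binom pi$, and define
\[
\Phi(a)=\sum_{0<i<p}(-1)^{p-i}c_i\,e^iae^{p-i}\quad\text{for }a\in\fgl(V).
\]
In the free associative ring, $p\Phi=E^p-\ad(e^p)$. Dividing the Leibniz rule by $p$ gives
\[
\Phi[f,b]=[\Phi f,b]+[f,\Phi b]+\sum_{0<i<p}c_i[E^if,E^{p-i}b].
\]
We have $Ef=h$, $E^2f=-2e$ and $E^3f=0$, while $c_1=1$ and $c_2=-\frac12$ in $\K$. So the last sum equals $(H+1)E^{p-1}b$.

The even operator $\Phi f$ has weight $-\alpha$, and $\str(e\,\Phi f)=0$ because the terms with indices $i$ and $p-i$ cancel. The even part of $\fg_\alpha$ is $\K e$. So $\Phi f\in\hat\fg^\perp$, and $[\Phi f,b]\in\hat\fg^\perp$ for $b\in M$.

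Let $M^*$ be spanned by the root vectors opposite to those in $M$. The projection $\pi:\fgl(V)\to M$ along $(M^*)^\perp$ is $\fsl(2)$-equivariant. Hence $\varphi=\pi\Phi|_M$ commutes with $E$ and $H$, and
\[
[\varphi,F]=(H+1)E^{p-1}\quad\text{on }M.
\]

\textit{Step 3: conclusion.} Suppose that $E^{p-1}\neq0$ on $M$. Then the diagonal operator $\varphi$, which commutes with $E$, is scalar. So a nonzero vector of $E^{p-1}M$ has weight $-1$. By Step 1 it generates $L(p-1)$, and so $M=L(p-1)$. The same holds if $F^{p-1}\neq0$, by symmetry. Otherwise (J2) applies.
\end{proof}

\section{Admissible NIS-Lie superalgebras}

\subsection{The classification}

\begin{Theorem}\label{class}
An admissible Lie superalgebra is an orthogonal direct sum of an even abelian ideal and of ideals of the following kinds: members of $\mathcal L$; $\fgl(m|n)$ with $p\mid m-n$; $\fpsl(m|n)$ with $p\mid m-n$ and $m+n\geq3$; and $D(2,1;a)$ with $a\in\K\setminus\{0,-1\}$.
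\end{Theorem}

The proof occupies this section. Join two roots if they do not commute, and let $S_j\subset\ft^*$ be the spans of the connected components. They are mutually orthogonal, and their sum is direct by (R3). Adjoining hyperbolic partners to their radicals, we embed them in mutually orthogonal nondegenerate subspaces of dimensions $\dim S_j+\dim\operatorname{rad}S_j$. This splits $\fa$ into orthogonal admissible ideals and a central part of $\ft$.

So we may assume that \textbf{the set of roots is connected}, and that its span $S$ satisfies
\begin{equation}\label{min}
\dim\ft=\dim S+\dim\operatorname{rad}S.
\end{equation}

\subsection{The even part}
Let $\alpha$ be an even root. By (R1) and (R2), each $e_\gamma$ with $\gamma\neq\pm\alpha$ lies in a submodule $L(k)$ spanned by root vectors. We call the corresponding roots the \textit{$\alpha$-string} through $\gamma$. For any root $\gamma$, let $\pair\gamma\alpha\in\Z$ be the degree of $e_\gamma$. Then
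\begin{equation}\label{cartannum}
2(\gamma,\alpha)=\pair\gamma\alpha\,(\alpha,\alpha).
\end{equation}

Let $\bar\gamma$ be the family of all the integers $\pair\gamma\alpha$. By Lemma \ref{grading}, $\fa$ is graded by these multidegrees, with $\ft$ in degree $0$. The reflection $s_\alpha\gamma=\gamma-\pair\gamma\alpha\alpha$ is a root of the same parity and norm as $\gamma$, and its degree is $\bar\gamma-\pair\gamma\alpha\bar\alpha$. So the degrees of the even roots form a root system $R$. Denote its Weyl group, root lattice and weight lattice by $\mathcal W$, $Q$ and $P$.

If $\gamma\neq\alpha$ were even with $\bar\gamma=\bar\alpha$ or $\bar\gamma=2\bar\alpha$, its $\alpha$-string would contain an even root of degree $0$, which is impossible. So $R$ is reduced and is in bijection with the set of even roots. Every $\bar\gamma$ lies in $P$: its $\mathcal W$-average has all coordinates zero, so $\bar\gamma\in\mathbb QR$.

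Choose simple roots $\alpha_1,\dots,\alpha_l$. Induction on the height, using strings, shows that $\ft$ and the $e_{\pm\alpha_i}$ generate $\fa_\ev$. It also shows that $\bar\alpha\mapsto\alpha$ extends to a homomorphism $\frac12Q\to\ft^*$. We use the same symbol for an element of $\frac12Q$ and its image. By \eqref{cartannum}, the form on each component of $R$ is a nonzero multiple of the standard one. In particular, $G_2$ does not occur for $p=3$.

\begin{Lemma}\label{bad}
No component of $R$ has type $F_4$, $E_6$, $E_7$ or $E_8$ if $p=3$, or type $E_8$ if $p=5$.
\end{Lemma}

\begin{proof}
In each case, the extended Dynkin diagram begins with a chain $\gamma_1,\dots,\gamma_p$ with marks $1,\dots,p$. Let $X=\{\gamma_1,\dots,\gamma_{p-1}\}$, and let $Y$ consist of the nodes outside the chain. These sets commute. The relation given by the marks puts $\sum_{i<p}i\gamma_i$ in $\Span Y$. This vector is nonzero, since it is not orthogonal to $\gamma_p$. That contradicts (R3).
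\end{proof}

\subsection{The odd part}
Suppose that $\fa_\od\neq0$. The strings generate an equivalence relation on the odd roots, and the classes span irreducible $\fa_\ev$-modules. Let $M$ be one of them, and let $M^*$ be the one with the opposite roots. We speak of \textit{type I} if $M\neq M^*$, and of \textit{type II} if $M=M^*$.

\begin{Lemma}\label{odd}
\textup{(i)} We have $\fa_\od=M+M^*$, and each even $e_\alpha$ acts nontrivially on $M$. In type I, $[M,M]=0$. In type II, every odd root $\gamma$ has $\bar\gamma\in\frac12Q$ and is the image of $\bar\gamma$.

\textup{(ii)} If non-isotropic odd roots exist, then the type is II, and they are the halves $\pm\delta_i$ of the long roots of a single component $C_n$ of $R$, where $n\geq1$.

\textup{(iii)} In a string of three or more odd roots, the isotropic roots are exactly the two ends. Every isotropic root of $M$ is $\mathcal W$-conjugate to the highest root of $M$.

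\textup{(iv)} Let $\beta$ be isotropic. Then $[e_\beta,e_\beta]=0$. Moreover, $\beta$ is not in the span of the even roots $\alpha$ with $\pair\beta\alpha=0$ and the isotropic roots $\gamma\neq\pm\beta$ with $(\beta,\gamma)=0$.
\end{Lemma}

\begin{proof}
(i) By invariance, orthogonal submodules of $\fa_\od$ commute. So $[M,M]=0$ in type I, and with $N=M+M^*$ the space $I=N+[N,N]$ is an ideal. Its set of roots is stable under negation. If $e_\gamma\in I$ does not commute with $e_{\gamma'}$, then $e_{-\gamma'}\in[e_\gamma,\fa]\subset I$ by invariance. By connectedness, $I$ contains all root vectors. In particular, $e_{-\alpha}\in[N,N]$ for even $\alpha$, so $[e_\alpha,N]\neq0$. In type II, $\gamma$ and $-\gamma$ are linked by strings, which gives the last claim.

(ii) For such a root $\delta$, we have $[e_\delta,e_\delta]\neq0$ as in \eqref{sq}. So the type is II and $2\bar\delta\in R\cap2P$. The only roots in $2P$ are the long roots of components of type $C$. The component is unique, since all degrees in $M$ are congruent modulo $Q$.

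(iii) By (ii), non-isotropic odd roots have $|\pair\delta\alpha|\leq1$. So the ends of the string are isotropic. The quadratic function $i\mapsto(\gamma+i\alpha,\gamma+i\alpha)$ has no further zeros. Consequently, the root vector of a dominant isotropic root is killed by all $e_{\alpha_i}$. The graded irreducible module $M$ has only one such root.

(iv) By (R1), none of $2\beta$ and $\pm\beta\pm\gamma$ is an even root. By (iii), the $\alpha$-string through $\beta$ is $\{\beta\}$. So all the listed roots commute with $\beta$, and (R3) applies.
\end{proof}

We will show that $R$ and the highest root $\beta$ of $M$ are given by a row of the following table. Here $B_1=A_1=C_1$ and $D_2=A_1\times A_1$, and $\theta$ is the highest short root of $G_2$. We will also see that the scalar products of $\alpha_1,\dots,\alpha_l,\beta$ are, up to a common factor, those in the model.
\begin{equation}\label{table}
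\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|c|}\hline
\text{Type}&R&\bar\beta&\text{Model}\\\hline
\text{I}&A_{m-1}\times A_{n-1}\ (m,n\geq1)&\omega_1+\omega_1'&\fgl(m|n)\\
\text{I}&C_n&\delta_1&\fosp(2|2n)\\
\text{II}&C_n&\delta_1&\fosp(1|2n)\\
\text{II}&B_m\times C_n\ (m\geq1)&\eps_1+\delta_1&\fosp(2m+1|2n)\\
\text{II}&D_m\times C_n\ (m\geq2)&\eps_1+\delta_1&\fosp(2m|2n)\\
\text{II}&C_1\times C_1\times C_1&\delta+\delta'+\delta''&D(2,1;a)\\
\text{II}&G_2\times C_1\ (p>3)&\theta+\delta_1&G(3)\\
\text{II}&B_3\times C_1\ (p>3)&\frac12(\eps_1+\eps_2+\eps_3)+\delta_1&F(4)\\\hline
\end{array}
\end{equation}
In type II with two components, the scalar products need no further argument, because $(\beta,\beta)=0$ fixes the ratio of the two scales. If there are no isotropic roots, Lemma \ref{odd} gives the row of $\fosp(1|2n)$. Two cases remain.

\subsection{The case where odd roots of both kinds occur}
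Some string has an isotropic root next to a non-isotropic one. So, up to conjugacy, $\beta=\delta_1+\alpha$ with $\alpha\in R$ and $\pair{\delta_1}\alpha\geq0$.

Suppose that $\alpha\in C_n$. Up to conjugacy there are three possibilities, and in each one the isotropy of $\beta$ determines $p$.
\begin{itemize}
\item If $\beta=3\delta_1$, then $p=3$ and $\beta=0$.
\item If $\beta=2\delta_1+\delta_2$, then $p=5$ and $2\beta=-\delta_1+2\delta_2$ is an isotropic root.
\item If $\beta=\delta_1+\delta_2+\delta_3$, then $p=3$ and $\beta=(\delta_1-\delta_2)-(\delta_2-\delta_3)$.
\end{itemize}
The first is absurd, and the other two contradict Lemma \ref{odd}(iv).

So $\alpha$ lies in another component $R'$, and $R=R'\times C_n$ by Lemma \ref{odd}(i). The root $\alpha$ is short, where in the simply laced case all roots count as short. Indeed, otherwise $\pair\alpha{\eta}\geq2$ for a short root $\eta$. Then $\beta-\eta$ is interior to a string, although its degree is not one of the $\pm\delta_i$.

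If $R'$ is neither $B_m$ nor $G_2$, it has short roots $\theta_1,\theta_2,\theta_3$ whose sum is zero and whose differences are not roots. The isotropic roots $\delta_1+\theta_i$ then commute pairwise, for reasons of degree. So their sum $3\delta_1$ is isotropic. Hence $p=3$ and the sum is zero, contrary to (R3).

If $R'=G_2$ and $n\geq2$, take two short roots $\theta_1,\theta_2$ at an angle of $120^\circ$. Then $\delta_1+\theta_1$ and $\delta_2+\theta_2$ commute for reasons of degree, but are not orthogonal. This is impossible. We are left with the rows of $\fosp(2m+1|2n)$ and $G(3)$.

\subsection{The case where all odd roots are isotropic}
Let $R_1,\dots,R_r$ be the components of $R$. By Lemma \ref{odd}(i) and (iii), $\bar\beta=\beta_1+\dots+\beta_r$, where $\beta_i$ is a nonzero minuscule weight of $R_i$.

\begin{Lemma}\label{star}
Let $\eta,\zeta\in R$ satisfy $\pair\beta\eta=\pair\beta\zeta=1$, $\pair\eta\zeta=0$ and $\eta+\zeta\notin R$. If $(\eta,\eta)+(\zeta,\zeta)\neq0$, then the type is II and $2\bar\beta-\eta-\zeta\in R$.
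\end{Lemma}

\begin{proof}
The root $\gamma=s_\eta s_\zeta\beta=\beta-\eta-\zeta$ of $M$ is not orthogonal to $\beta$, by \eqref{cartannum}. So $e_\beta$ fails to commute with $e_\gamma$ or with $e_{-\gamma}$. The second possibility is excluded by degree. Since $\gamma\neq-\beta$, the bracket $[e_\beta,e_\gamma]$ is an even root vector.
\end{proof}

By the list of minuscule weights, one of the following three situations occurs after renumbering the components.

\textit{(a) $R_1=B_m$ with $m\geq3$, and $\beta_1=\frac12\sum\eps_i$.} If $p=3$, the root $\gamma=\beta-\eps_1-\eps_2-\eps_3$ is orthogonal to $\beta$ and distinct from it, and $\beta-\gamma=(\eps_1-\eps_2)-(\eps_2-\eps_3)$. This contradicts Lemma \ref{odd}(iv), whether or not $\gamma=-\beta$.

So $p>3$. Lemma \ref{star} for $\eps_1+\eps_2$ and $\eps_3$ shows that the type is II and
\[
\eps_4+\dots+\eps_m+2(\beta_2+\dots+\beta_r)\in R.
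\]
If $m>3$, then $r=1$ and $m\leq5$. Isotropy gives $m=p=5$. But then $2\beta=\sum_{i<5}(\eps_i-\eps_5)$, contrary to Lemma \ref{odd}(iv).

So $m=3$ and $R=B_3\times C_n$. If $n\geq2$, apply Lemma \ref{star} to $\delta_1-\delta_2$ paired first with $\eps_3$ and then with $\eps_1+\eps_2$. It follows that the last two roots have the same norm, which is false. We obtain the row of $F(4)$.

\textit{(b) $R_1$ is simply laced, and $\beta_1$ is not the first or last fundamental weight of a system of type $A$.} Let $\eta$ be the simple root of $R_1$ with $\pair\beta\eta=1$, and let $\zeta$ be the highest root of $R_1$. Lemma \ref{star} applies, so the type is II and $2\bar\beta=\eta+\zeta+\xi$ with $\xi\in R$. Pairing with the coroots shows that these three roots are mutually orthogonal in $R$.

If $\xi\in R_1$, isotropy gives $p=3$. The coefficient of the simple root $\eta$ in each of $\eta,\zeta,\xi$ is $1$. So $\beta$ lies in the span of the other simple roots of $R_1$, contrary to Lemma \ref{odd}(iv).

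Hence $R=R_1\times C_n$ and $2\beta_1=\eta+\zeta$. Normalize the roots of $R_1$ to have squared length $2$; then $\beta_1$ has squared length $1$. The squared lengths of the minuscule weights are $k(N-k)/N$ for $A_{N-1}$, $1$ and $m/4$ for $D_m$, $4/3$ for $E_6$, and $3/2$ for $E_7$. So, up to a diagram automorphism, $\beta_1$ is the weight $\eps_1$ of $D_m$ with $m\geq3$. We obtain the row of $\fosp(2m|2n)$.

\textit{(c) Every $R_i$ has type $A$ or $C$, and $\beta_i$ is its first fundamental weight, up to a diagram automorphism.} Call $\eta\in R$ \textit{active} if $\pair\beta\eta=1$. A component $C_n$ with $n\geq2$ has active roots of two different norms.

In type I, Lemma \ref{star} shows that active roots from different components have opposite norms. So $r\leq2$, and if $r=2$ both components have type $A$. We obtain the first two rows of \eqref{table}, with the required scalar products.

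In type II we have $2\bar\beta\in Q$, so $R_i=C_{n_i}$ for all $i$. Since $\beta$ is nonzero and isotropic, $r\geq2$.

Suppose that $r=2$, and write $\beta=\delta+\delta'$. The root $\delta-\delta'$ lies in the $2\delta'$-string through $\beta$ and in the $2\delta$-string through $-\beta$. By invariance, $[e_\beta,[e_\beta,e_{-2\delta'}]]\neq0$. This contradicts $[e_\beta,e_\beta]=0$.

If $r\geq4$, Lemma \ref{star} again shows that active roots from different components have opposite norms, which is impossible. So $r=3$, and the norms of the three $\beta_i$ add up to zero. If all $n_i=1$, we obtain the row of $D(2,1;a)$. If $n_1\geq2$, apply Lemma \ref{star} to a short active root of $R_1$ and any active root of $R_2$ or $R_3$. It shows that all active roots of $R_2$ and $R_3$ have the same norm. So $n_2=n_3=1$, and we obtain the row of $\fosp(4|2n)$, with the required scalar products.

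\subsection{Recognition}
We finish the proof of Theorem \ref{class}. If $\fa_\od=0$, then $R$ is irreducible and subject to Lemma \ref{bad}, and we take the Chevalley algebra of type $R$ as the model.

Let $\Pi$ consist of $\alpha_1,\dots,\alpha_l$, together with $\beta$ in type I. Then $\Pi$ spans $S$. Its Gram matrix is nonsingular, except that it has corank $1$ when it is that of $\fgl(m|n)$ with $p\mid m-n$; here $n=0$ is allowed. If it is nonsingular, $\Pi$ is a basis of $\ft^*$ by \eqref{min}. For the series $\fgl(m|n)$ we now choose the model as follows:
\begin{itemize}
\item $\fsl(m|n)$ if $p\nmid m-n$;
\item $\fpsl(m|n)$ if $\Pi$ is linearly dependent;
\item $\fgl(m|n)$ in the remaining case.
\end{itemize}
By \eqref{min}, in every case we can rescale the NIS and identify $\ft$ isometrically with the Cartan subalgebra of the model $\fa'$, matching the $\alpha_i$ and $\beta$.

Both $\fa_\ev$ and $\fa'_\ev$ are generated by $\ft$ and vectors $e_i,f_i$ of weights $\pm\alpha_i$ with $[e_i,f_j]=\delta_{ij}h_{\alpha_i}$. Both are graded by height, with $\ft$ as the component of degree $0$. By \eqref{br}, every nonzero graded ideal meets $\ft$. So both are the quotient of the universal algebra on these generators by its largest graded ideal meeting $\ft$ trivially, as in \cite[Ch.~1]{K2}. The resulting isomorphism is an isometry, again by \eqref{br}.

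The module $M$ is the graded irreducible module of highest weight $\beta$. Hence $\fa_\od\simeq\fa'_\od$ as modules. By Schur's lemma, the invariant alternating form on this module is unique up to a factor, which we absorb by rescaling the isomorphism. Finally, the bracket of odd elements $x,y$ is determined by $B([x,y],a)=B(x,[y,a])$ for $a\in\fa_\ev$. So $\fa\simeq\fa'$. \qed

\section{Examples}\label{ex}

\subsection{Natural and adjoint modules}
The natural modules give nondegenerate supertrace forms on $\fgl(m|n)$, on $\fosp(m|2n)$, and on $\fsl(m|n)$ for $p\nmid m-n$. If $p\mid m-n$, the natural module of $\fsl(m|n)$ gives a quotient supertrace form on $\fpsl(m|n)$. The Killing forms of $\fsl(m|n)$ and $\fosp(m|2n)$ are the natural forms multiplied by $2(m-n)$ and $m-2n-2$, respectively.

For the exceptional algebras, let $h$ be the coroot of a long root. In the super cases, take it in an $\fsl(2)$-summand of the even part. Counting weights gives the following values of the Killing form $\kappa$:
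\[
\begin{array}{|c|c|c|c|c|c|c|c|c|}\hline
&G_2&F_4&E_6&E_7&E_8&G(3)&F(4)&D(2,1;a)\\\hline
\kappa(h,h)&16&36&48&72&120&-6&-8&0\\\hline
\end{array}
\]
By simplicity, $\kappa$ is nondegenerate in the first seven cases for the primes allowed in $\mathcal L$, and is zero in the last case.

\subsection{The family $D(2,1;a)$}
Let $U_1,U_2,U_3$ be symplectic planes. For a vector $u$ in one of them, let $\partial_u$ be the derivation of the symmetric algebra extending $\langle u,\cdot\rangle$. The even part of $D(2,1;a)$ is $\bigoplus\mathfrak{sp}(U_i)$, and its odd part is $U_1\otimes U_2\otimes U_3$. For $x=u_1\otimes u_2\otimes u_3$ and $x'=u_1'\otimes u_2'\otimes u_3'$, put
\[
w_i=\langle u_i,u_i'\rangle,\qquad T_i=\tfrac12(u_i\partial_{u_i'}+u_i'\partial_{u_i})\in\mathfrak{sp}(U_i).
\]
The bracket is
\begin{equation}\label{D}
[x,x']=-w_2w_3T_1-a\,w_1w_3T_2+(1+a)w_1w_2T_3.
\end{equation}

\begin{Proposition}\label{Da}
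If $a\in\F_p\setminus\{0,-1\}$, then $D(2,1;a)$ has a nondegenerate supertrace form. If $a\notin\F_p$, it does not occur as $\fg$ in the setting of \S\ref{setting}.
\end{Proposition}

\begin{proof}
Let $a$ be the residue of an integer $k$ with $1\leq k\leq p-2$. We use the analog of a module known over $\mathbb C$, see \cite{VdJ}:
\[
V_\ev=S^kU_1\otimes U_2,\qquad V_\od=S^{k-1}U_1\otimes U_3.
\]
Let $x$ act by $\partial_{u_1}\partial_{u_2}u_3$ on $V_\ev$ and by $u_1u_2\partial_{u_3}$ on $V_\od$. On $S^jU_i$ we have $u_i\partial_{u_i'}=T_i-\frac j2w_i$. Therefore
\begin{align*}
xx'&=w_3(T_1-\tfrac k2w_1)(T_2-\tfrac12w_2)&&\text{on }V_\ev,\\
xx'&=w_2(T_1+\tfrac{k+1}2w_1)(T_3-\tfrac12w_3)&&\text{on }V_\od.
\end{align*}
Interchanging $x$ and $x'$ changes the signs of the $w_i$, and adding gives \eqref{D}. Let $h_i$ be the coroot of $\mathfrak{sp}(U_i)$. Then $B_V(h_3,h_3)=-2k\neq0$, so $B_V$ is nondegenerate by simplicity.

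Conversely, let $\fg=D(2,1;a)$ be as in \S\ref{setting}. Each $\mathfrak{sp}(U_i)$ lifts to $\hat\fg$. On an irreducible $\fsl(2)$-module $W$ we have $h^p=h+c$ for a scalar $c$. Since $\str h=0$, (T2) gives $c\sdim W=0$. So
\[
(\str h^2)^p=\str\bigl((h+c)^2\bigr)=\str h^2,
\]
and hence $B(h_i,h_i)\in\F_p$. Invariance and \eqref{D} give $B(h_1,h_1)=aB(h_2,h_2)\neq0$. Thus $a\in\F_p$.
\end{proof}

\section{Proofs of the main results}

\subsection{Nondegenerate forms}
The ``if'' parts of Theorems \ref{A} and \ref{B} follow from \S\ref{ex}, by taking direct sums of modules. Suppose that $\fg$ has a nondegenerate supertrace form. Then we are in the linear case of \S\ref{setting}, and Theorems \ref{adm} and \ref{class} apply. Each summand inherits a nondegenerate supertrace form. Lemma \ref{psl} and Proposition \ref{Da} exclude $\fpsl(m|n)$ and $a\notin\F_p$. This proves Theorem \ref{A}.

The center lies in the radical of the Killing form, so Corollary \ref{C} follows from the values given in \S\ref{ex}. \qed

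\subsection{Quotient forms}

\begin{Proposition}\label{quot}
A simple Lie superalgebra $\fg$ with a quotient supertrace form either occurs in the setting of \S\ref{setting}, or is one of $\fsl(2)$, $\fosp(1|2)$ and $\fsl(2|1)$.
\end{Proposition}

\begin{proof}
Write $\fg=\fk/\fr$ as in the definition, with $\dim\fk$ minimal. Then no proper subalgebra of $\fk$ maps onto $\fg$. So $\fk$ is perfect, and all its proper ideals lie in $\fr$. For even $x\in\fr$, the Fitting null component of $\ad x$ maps onto $\fg$, so $\ad x$ is nilpotent. By (J1), $\fr$ acts nilpotently on $\fk$.

Choose a composition factor $W$ with $B_W\neq0$, and replace $\fk$ and $\fr$ by their images in $\fgl(W)$. If $\fr\subset\K1$, then $\fr$ is the radical of $B_W$, and we are in the setting of \S\ref{setting}.

Otherwise, let $I\subset\fr$ be minimal among the ideals of $\fk$ properly containing $\fr\cap\K1$. Then $\bar I=I/(\fr\cap\K1)$ is irreducible, so $\fr$ acts on it trivially and $[I,I]\subset\K1$. The center of $\fk$ consists of scalars and $\fk$ is perfect, so $\fk$ acts nontrivially on $\bar I$. We will construct a nonzero homomorphism $\fk\to\fsl(2|1)$.

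Suppose that $u_1,\dots,u_{m+n}\in I$, of which the first $m$ are even and the rest odd, and that there are operators $d_j$ with $[u_i,d_j]=\delta_{ij}$. Put $N=m(p-1)+n$. A suitable product of $N$ operators $\ad u_i$ sends
\[
d_1^{p-1}\cdots d_m^{p-1}d_{m+1}\cdots d_{m+n}
\]
to $\pm1$. By invariance of the supertrace, every operator killed by $(\ad I)^N$ has supertrace zero. Since $B_W\neq0$,
\begin{equation}\label{N}
(\ad I)^N(xy)\neq0\quad\text{for some }x,y\in\fk.
\end{equation}

\textit{The case where $I$ is not abelian.} The bracket is a nondegenerate invariant form on $\bar I$, and we take lifts of dual bases for the $u_i$ and $d_j$. Since $(\ad I)^3\fk=0$, \eqref{N} gives $N\leq4$. As $m$ is even, $\bar I$ has dimension $2|0$, or $0|n$ with $n\leq4$. So $\fk$ maps nontrivially to $\fsl(2)$ or to $\mathfrak o(4)\simeq\fsl(2)\oplus\fsl(2)$, and hence to $\fsl(2|1)$.

\textit{The case where $I$ is abelian.} Here $u^p$ is scalar for even $u\in I$. So the unital associative algebra $A$ generated by $I$ is supercommutative and local. Let $\chi$ be its character, and let $\fk_p$ be the $p$-envelope of $\fk$ in $\fgl(W)$. Then
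\[
\fb=\{x\in\fk_p\mid\chi([x,I])=0\}
\]
is a restricted subalgebra, say of codimension $m|n$. It does not contain $\fk$, since otherwise the nonzero ideal $[\fk,I]$ would act nilpotently on the irreducible module $W$.

Choose $m+n$ pairs $u_i\in I$, $x_i\in\fk_p$ with $\chi([u_i,x_j])=\delta_{ij}$. The matrix $([u_i,x_j])$ is invertible over $A$, so suitable $A$-linear combinations of the $x_j$ serve as the $d_j$. Since $(\ad I)^2\fk=0$, \eqref{N} gives $N\leq2$.

Now $\fk_p$ acts by derivations on the restricted module coinduced from the trivial $\fb$-module, and the kernel of this action lies in $\fb$. As a superalgebra, this module is $\K[x]/(x^3)$ with $p=3$, or a Grassmann algebra on at most two generators. Its derivation superalgebra is $\fsl(2)$ or embeds in $\mathfrak{vect}(0|2)\simeq\fsl(2|1)$. This gives the required homomorphism.

In both cases $\fg$ is a quotient of a perfect subalgebra $\fl\subset\fsl(2|1)$. Suppose that $\fl_\ev\subset\fgl(2)$ does not contain $\fsl(2)$. Then it is triangularizable, so $\fl_\od\neq0$ and $\fl$ has a subalgebra of codimension $0|1$. Inducing from its trivial module gives a nonzero homomorphism from $\fl$ to the solvable algebra $\fgl(1|1)$, which is impossible. So $\fl\supset\fsl(2)$, and $\fl_\od$ is a sum of at most two copies of $L(1)$. Hence $\fg$ is $\fsl(2)$, $\fosp(1|2)$ or $\fsl(2|1)$.
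\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
It remains to prove necessity. The three algebras of Proposition \ref{quot} belong to $\mathcal L$, and $\fpsl(3)$ for $p=3$ is allowed by the statement. So we may assume that $\fg$ is as in \S\ref{setting} and that Theorem \ref{adm} applies. Then $\fg=\hat\fg/\fc$ is a nonabelian composition factor of the admissible superalgebra $\tilde\fg$. By Theorem \ref{class}, it belongs to $\mathcal L$, or is $\fpsl(m|n)$, or is $D(2,1;a)$. In the last case $a\in\F_p$, by Proposition \ref{Da}.
\end{proof}

\end{document}
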